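\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{{\rm D}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\op}{{\rm op}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gibbs dynamics for 2D fNLS by time averaging]{Gibbs dynamics for
fractional cubic Schr\"odinger equations on the torus by time averaging}
\author{Claude}
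\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yue, Zhang and Zhao proved that, for $\frac{29}{15}<\alpha<2$, the
truncations of the defocusing Wick-ordered cubic Schr\"odinger equation on
$\T^2$ with dispersion $|k|^\alpha$ converge almost surely to a global flow
that preserves the Gibbs measure. We give a short proof of this theorem, valid
for $\frac{29}{15}\le\alpha\le2$. It uses no local well-posedness theory, Fourier
restriction spaces, random averaging operators or number theory. Stationarity
reduces the a priori bounds to two Gaussian computations on a short time
interval. Different truncations are then compared by one linear estimate in
$L^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

This paper concerns the Gibbs dynamics of the equation
\begin{equation}\label{fNLS}
(i\partial_t-\D^\alpha)u=|u|^2u,\qquad u(0)=\uin,\qquad (t,x)\in\R\times\T^2,
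\end{equation}
in which $\D^\alpha$ is the Fourier multiplier with symbol $|k|^\alpha$. Data
drawn from the Gibbs measure do not lie in $L^2$, so the nonlinearity has to be
Wick ordered. The problem is to show that the truncated solutions converge and
that their limit is a measure-preserving flow.

The subject goes back to Lebowitz--Rose--Speer \cite{LRS} and Bourgain
\cite{B94}. Bourgain \cite{B96} solved the problem for $\alpha=2$. His argument
was streamlined by Oh--Wang \cite{OW}, and Deng--Nahmod--Yue \cite{DNY24}
reached all odd powers by introducing random averaging operators. On the
circle, the range $1<\alpha<2$ was settled by Sun--Tzvetkov \cite{ST1,ST2} and
Liang--Wang \cite{LW}.

On $\T^2$, the range $\frac{29}{15}<\alpha<2$ is due to Wang--Yue--Zhang--Zhao
\cite{WYZZ}. Their proof, the only one we know, builds a local theory by
induction on frequency and then globalizes it. It requires random averaging
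operators, counts of lattice points near convex curves and in thin annuli, a
localized random tensor estimate, and a long list of multilinear cases.

The proof below works on an arbitrary time interval from the start. It needs
one counting lemma, obtained by calculus on lines, and two multilinear
estimates. The outside results it uses are the five classical inequalities
stated in Subsection~\ref{SUB:standard}.

\subsection{Setup and main results}

\subsubsection{Gibbs measure and Wick ordering}

We give $\T^2=(\R/2\pi\Z)^2$ its normalized Lebesgue measure and write
$\|\cdot\|_q$ for the norm of $L^q(\T^2)$. Let $\Pi_N$ be the projection onto
the frequencies $\jb k=(1+|k|^2)^{1/2}\le N$, and let $E_N$ be its range. Fix
$\beta>0$ and independent standard complex Gaussians $g_k$, and set
\[
c_k=\big(\beta(1+|k|^\alpha)\big)^{-1/2},\qquad
u^\omega=\sum_{k\in\Z^2}c_kg_k(\omega)e^{ik\cdot x},\qquad
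\sigma_N=\sum_{\jb k\le N}c_k^2 .
\]
Let $\mu$ be the law of $u^\omega$ on $H^{-1}(\T^2)$. The truncated Gibbs
measures are $d\rho_N=Z_N^{-1}e^{-G_N}d\mu$, where
\[
G_N(u)=\frac\beta2\int_{\T^2}
\big(|\Pi_Nu|^4-4\sigma_N|\Pi_Nu|^2+2\sigma_N^2\big)\,dx .
\]
By Lemma~\ref{LEM:gibbs}, they converge to a measure $\rho$ equivalent to $\mu$.
This is the Gibbs measure.\footnote{Invariance of $\rho_N$ forces the same
constant $\beta$ in $c_k$ and in $G_N$. The random series in \cite{WYZZ}
corresponds to $\beta=1$, and the formal density there to $\beta=2\pi^2$. We
treat every $\beta$.} The truncated Wick-ordered equation is
\begin{equation}\label{truncW}
(i\partial_t-\D^\alpha)u_N=\Pi_N\big(|u_N|^2u_N-2\sigma_Nu_N\big),
\qquad u_N(0)=\Pi_N\uin .
\end{equation}
We say that $u\in C(\R;H^{-1})$ is a distributional solution of
\begin{equation}\label{Wick}
(i\partial_t-\D^\alpha)u={:}|u|^2u{:}
\end{equation}
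if $\Pi_N(|\Pi_Nu|^2\Pi_Nu-2\sigma_N\Pi_Nu)\to(i\partial_t-\D^\alpha)u$ in
$\Dc'(\R\times\T^2)$.

\subsubsection{Gauge transform}

Equation \eqref{truncW} conserves $\|u_N\|_2$. Put
\[
X_N(u)=\|\Pi_Nu\|_2^2-\sigma_N,\qquad F(v)=|v|^2v-2\|v\|_2^2\,v .
\]
Then $v_N(t)=e^{2itX_N(\uin)}u_N(t)$ solves
\begin{equation}\label{truncG}
(i\partial_t-\D^\alpha)v_N=\Pi_NF(v_N),\qquad v_N(0)=\Pi_N\uin .
\end{equation}
We write $\Phi^N_t$ and $\Psi^N_t$ for the flows of \eqref{truncW} and
\eqref{truncG} on $E_N$. A distributional solution of
\begin{equation}\label{gauged}
(i\partial_t-\D^\alpha)v=F(v)
\end{equation}
is a function $v\in C(\R;H^{-1})$ such that
$\Pi_NF(\Pi_Nv)\to(i\partial_t-\D^\alpha)v$ in $\Dc'(\R\times\T^2)$.

\subsubsection{Main results}

In both theorems, $N\to\infty$ through all positive integers.

\begin{thm}\label{LWP}
Let $\frac{29}{15}\le\alpha\le2$ and $\uin=u^\omega$. Almost surely, the limit
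$X(\uin)=\lim X_N(\uin)$ exists, and for all $T,\varepsilon>0$,
\[
v_N\to v\quad\text{and}\quad u_N\to u=e^{-2itX(\uin)}v
\qquad\text{in }C\big([-T,T];H^{\frac{\alpha-2}2-\varepsilon}(\T^2)\big).
\]
The limits $v$ and $u$ are distributional solutions of \eqref{gauged} and
\eqref{Wick} with initial data $\uin$.
\end{thm}

\begin{thm}\label{GWP}
Let $\frac{29}{15}\le\alpha\le2$. There is a Borel set
$\Sigma\subset\bigcap_{\varepsilon>0}H^{\frac{\alpha-2}2-\varepsilon}(\T^2)$,
invariant under $u\mapsto e^{i\vartheta}u$ and with $\rho(\Sigma)=1$, that has
the following properties.
\begin{enumerate}[\rm(i)]
\item The conclusions of Theorem~\ref{LWP} hold for every $\uin\in\Sigma$. For
each $T>0$, the limit $v$ is the unique element of the class
$\mathcal U_T(\uin)$ of Definition~\ref{DEF:class}.
\item The maps $\Phi_t\uin=u(t)$ are Borel maps from $\Sigma$ to $\Sigma$, with
$\Phi_0={\rm Id}$ and $\Phi_{t_2}\circ\Phi_{t_1}=\Phi_{t_1+t_2}$.
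\item $(\Phi_t)_\#\rho=\rho$ for every $t\in\R$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{LWP} contains the local result \cite[Theorem~1.4]{WYZZ}, with an
exceptional set of probability zero. Theorem~\ref{GWP} contains the global
result \cite[Theorem~1.11]{WYZZ}. The endpoint $\alpha=2$ is the case treated in
\cite{B96}. Two statements made in remarks of \cite{WYZZ} are not reproved. Our
argument relies on the Gibbs measure, so it gives no local solutions of the
focusing equation. Also, our uniqueness class is defined, like theirs, through
the decay of the truncation error, but with different norms and rates, and we do
not compare the two classes.
\end{rem}

\subsection{Main difficulties and ideas}

For $\alpha<2$, the quantity $\|\Pi_Nu\|_\infty^2$ has size about
$N^{2-\alpha}$. A direct Gronwall estimate therefore loses $\exp(N^{2-\alpha})$,
while truncation errors are at best polynomially small. We use oscillation in
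time to reduce the loss to $N^{o(1)}$.

\subsubsection{Freezing the stationary solution}

Let $v$ be a truncated solution with Gibbs data. On a time interval of length
$M^{-2/5}$, we replace its frequencies $\lesssim M$ by a linear solution. The
error is the time integral of a polynomial in $v(h)$, and the law of $v(h)$ is
known. The main term is an explicit Gaussian polynomial, and it gains a power of
$M$ because the interval is long compared with its typical period. We apply this
to $F(v)$ and to the linearization $F'(v)$. Since the law of $v(h)$ is
translation invariant, the bound for $F(v)$ holds in $L^\infty_x$ at almost no
cost. This bound takes the place of Strichartz estimates.

\subsubsection{One linear estimate}

The $L^\infty$ bound makes the terms that are quadratic or cubic in the
difference of two solutions negligible. What remains is a linear equation,
driven by the time integral of $F'(v)$. This driver is $\frac23$-H\"older
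continuous with a norm that is a small power of $\log N$. Young's inequality
then bounds the growth by $\exp(C(\log N)^{9/10})$. The estimate holds from
every initial time at once, which gives the group property.

\subsubsection{Related arguments}

Bourgain--Bulut \cite{BB1,BB2} used invariance to bound truncated solutions and
then compared truncations directly, setting a small Gronwall loss against a
power gain. Sun--Tzvetkov \cite{ST1} applied that scheme to the fractional
equation on the circle. It is the closest precedent for our proof. It does not
by itself give the group property; see \cite{FW}. Stationarity also underlies
the compactness arguments of \cite{BTT,OT}. Deya \cite{Deya} bounds the
time-integrated nonlinearity along stationary one-dimensional Galerkin flows by
normal forms. Freezing a slow variable is the classical method of averaging.

Young integration in the interaction representation is taken from
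Chouk--Gubinelli \cite{CG}. It is combined with random tensor estimates in
\cite{CGLLO} and in the works cited there. Black--Drogin--Hern\'andez \cite{BDH}
apply the noncommutative Khintchine inequality to time integrals of random
potentials. Lemma~\ref{LEM:tensor} is a simple case of the random tensor
estimate of \cite{DNY22}, and we prove it by decoupling, as in \cite{K}. The
gauge transform and the slicing of resonant sets by coordinate lines are as in
\cite{WYZZ}.

\subsection{Notations and choice of parameters}

Throughout, $\delta=\frac1{15}$, so that $0\le2-\alpha\le\delta$. We write
$S(t)=e^{-it\D^\alpha}$, fix $T>0$, and put $I=[-T,T]$. The seminorm
$[\,\cdot\,]_\gamma$ is the $\gamma$-H\"older seminorm in time, taken on $I$
unless another interval is indicated. It is computed with $\|\cdot\|_2$ for
functions, and with the $L^2$ operator norm $\|\cdot\|_\op$ for real-linear
operators. The exponent $p\in[2,\infty)$ is arbitrary. The number $\theta>0$ is
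arbitrarily small and may change from line to line. Implicit constants depend
only on $\alpha,\beta,T,p,\theta$, unless a datum $\uin$ has been fixed.

Section~\ref{SEC:prelim} collects the tools, and Section~\ref{SEC:structure}
states the a priori bounds. These are proved in Sections~\ref{SEC:count}
and~\ref{SEC:multi}. The theorems are deduced in Section~\ref{SEC:main}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Standard inequalities}\label{SUB:standard}

\begin{enumerate}[(I1)]
\item \emph{Wiener chaos} \cite[Theorem~I.22]{Simon}. A polynomial $Q$ of degree
at most $d$ in independent Gaussians satisfies
$\|Q\|_{L^p}\le(p-1)^{d/2}\|Q\|_{L^2}$.

\item \emph{Bernstein.} If $f\in E_M$ and $q\ge2$, then
$\|f\|_\infty\lesssim M^{2/q}\|f\|_q$.

\item \emph{Kolmogorov} \cite[Chapter~I, Theorem~2.1]{RY}. Let $Y$ be a
continuous Banach-valued process on $I^d$ with
$\|Y(z)-Y(z')\|_{L^p}\le C_0|z-z'|^\gamma$. If $0<\gamma'<\gamma-d/p$, then
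$\|[Y]_{\gamma'}\|_{L^p}\le C(\gamma,\gamma',d,p,T)\,C_0$.

\item \emph{Gaussian matrix series} \cite[Theorem~1.5]{Tropp}. Let $R_j$ be
finitely many $d_1\times d_2$ matrices. Let $\varsigma$ be the larger of the
operator norms of the block row and the block column formed from the $R_j$. For
independent real standard Gaussians $\xi_j$,
\[
\mathbb P\Big(\Big\|\sum\xi_jR_j\Big\|_\op\ge\lambda\Big)
\le(d_1+d_2)e^{-\lambda^2/2\varsigma^2}.
\]
Hence $\sum g_jR_j$ and $\sum\bar g_jR_j$ have $L^p(\op)$ norm
$\lesssim\varsigma\sqrt{\log(d_1+d_2)}$.

\item \emph{Young} \cite{Young}. If $\Ac$ is a $C^1$ path of operators and $w$
is a $\frac25$-H\"older path of functions on $[s,t]$, then
\[
\Big\|\int_s^t\dot\Ac(r)w(r)\,dr-(\Ac(t)-\Ac(s))w(s)\Big\|_2
\lesssim[\Ac]_{2/3}[w]_{2/5}\,|t-s|^{16/15}.
\]
\end{enumerate}

We also use the elementary bound
\begin{equation}\label{conv}
\sum_{n\in\Z^2}\jb n^{a-2}\jb{k-n}^{b-2}\lesssim\jb k^{a+b-2}
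\qquad(a,b>0,\ a+b<2).
\end{equation}
Since $c_k^2\lesssim\jb k^{\delta-2}$, we have
\begin{equation}\label{csums}
\sigma_N\lesssim N^\delta,\qquad
\sum_{k_1-k_2+k_3=k}c_{k_1}^2c_{k_2}^2c_{k_3}^2\lesssim\jb k^{3\delta-2}.
\end{equation}

\subsection{The nonlinearity}

Let
\[
\Gamma=\{(k_0,k_1,k_2,k_3)\in(\Z^2)^4:\ k_0+k_2=k_1+k_3,\
k_2\notin\{k_1,k_3\}\}.
\]
We have $F(v)=F(v,v,v)$ for the trilinear form
\begin{equation}\label{trilinear}
\begin{aligned}
F(f,g,h)&=f\bar gh-h\int f\bar g-f\int h\bar g\\
&=\sum_\Gamma\hat f_{k_1}\overline{\hat g_{k_2}}\,\hat h_{k_3}e^{ik_0\cdot x}
-\sum_k\hat f_k\overline{\hat g_k}\,\hat h_ke^{ik\cdot x}.
\end{aligned}
\end{equation}
By the first line, $\|F(f,g,h)\|_2$ is at most three times the $L^2$ norm of any
one argument times the $L^\infty$ norms of the other two. The real derivative
$F'(f)w=2F(f,f,w)+F(f,w,f)$ therefore satisfies
\begin{equation}\label{Flip}
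\|F'(f)-F'(g)\|_\op\lesssim(\|f\|_\infty+\|g\|_\infty)\|f-g\|_\infty .
\end{equation}
On $\Gamma$, the monomials $g_{k_1}\bar g_{k_2}g_{k_3}$ are orthogonal apart from
the symmetry $k_1\leftrightarrow k_3$. So for finitely supported coefficients
$h$,
\begin{equation}\label{orth}
\Big\|\sum_\Gamma h\,\hat u_{k_1}\overline{\hat u_{k_2}}\,\hat u_{k_3}
e^{ik_0\cdot x}\Big\|_{L^2(\mu;L^2)}^2
\le2\sum_\Gamma|h|^2c_{k_1}^2c_{k_2}^2c_{k_3}^2 .
\end{equation}

\subsection{Gibbs measures}

Part (i) of the next lemma is Nelson's classical argument; compare
\cite{Simon,OT,FP}.

\begin{lem}\label{LEM:gibbs}
\begin{enumerate}[\rm(i)]
\item The densities $d\rho_N/d\mu$ converge in every $L^p(\mu)$ to a function
that is positive almost everywhere. In particular, $\rho_N$ converges in total
variation to a measure $\rho$ equivalent to $\mu$.
\item For $N\le N'$ and every Borel set $U$, we have
$\rho_{N'}(U)\lesssim\rho_N(U)+N^{-100}$.
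\item The law of $\Pi_Nu$ under $\rho_N$ is invariant under $\Phi_t^N$ and
$\Psi^N_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\le N'$. By Wick's theorem,
$\int G_NG_{N'}\,d\mu=\beta^2\sum c_{k_0}^2c_{k_1}^2c_{k_2}^2c_{k_3}^2$, where the
sum is over $k_0+k_2=k_1+k_3$ with all $\jb{k_j}\le N$. Thus \eqref{csums} gives
\[
\|G_{N'}-G_N\|_{L^2(\mu)}^2\lesssim\sum_{\jb k>N}\jb k^{4\delta-4}\lesssim N^{-1},
\]
and (I1) with $p\sim N^{1/4}$ gives
\begin{equation}\label{nelson}
\mu(|G_{N'}-G_N|>1)\lesssim e^{-cN^{1/4}}.
\end{equation}
Also $G_N\ge-\beta\sigma_N^2\ge-CN^{2/15}$. For large $\lambda$, choose
$N\sim\lambda^{15/2}$ with $CN^{2/15}\le\lambda-1$. Then
$\mu(G_{N'}<-\lambda)\lesssim e^{-c\lambda^{15/8}}$ for all $N'$. Hence
$e^{-G_{N'}}$ is bounded in every $L^p(\mu)$, and (i) follows because $G_{N'}$
converges in $L^2(\mu)$.

For (ii), the densities are comparable where $|G_{N'}-G_N|\le1$. On the
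complement, use Cauchy--Schwarz and \eqref{nelson}.

Both flows in (iii) are Hamiltonian, so they preserve Lebesgue measure on $E_N$.
They conserve $\|v\|_2$ and $\|\D^{\alpha/2}v\|_2^2+\frac12\|v\|_4^4$, and the
density of the law in question is a function of these two quantities.
\end{proof}

\begin{lem}\label{LEM:poly}
Let $1\le M\le N'$ and $\nu\in\{\mu,\rho_{N'}\}$. Let $Q:E_{N'}\to E_{3M}$ be a
polynomial in $(u,\bar u)$ of degree at most $5$ that commutes with
translations. Then
\[
\|Q(\Pi_{N'}u)\|_{L^p(\nu;L^\infty)}\lesssim
M^\theta\|Q(\Pi_{N'}u)\|_{L^2(\mu;L^2)} .
\]
In particular, uniformly in $r\in\R$,
\begin{equation}\label{fixedtime}
\begin{aligned}
\|S(r)\Pi_Mu\|_{L^p(\nu;L^\infty)}&\lesssim M^{\delta/2+\theta},\\
\|S(r)\Pi_MF(\Pi_{N'}u)\|_{L^p(\nu;L^\infty)}&\lesssim M^{3\delta/2+\theta}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By Cauchy--Schwarz and Lemma~\ref{LEM:gibbs}(i), it suffices to treat $\nu=\mu$.
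Since $\mu$ is translation invariant, the law of $Q(x)=Q(\Pi_{N'}u)(x)$ does not
depend on $x$. For $q\ge\max(p,2/\theta)$, (I2) and (I1) give
\[
\|Q\|_{L^p(\mu;L^\infty)}\lesssim M^{\theta}\|Q(0)\|_{L^q(\mu)}
\lesssim M^\theta\|Q(0)\|_{L^2(\mu)}=M^\theta\|Q\|_{L^2(\mu;L^2)} .
\]
For \eqref{fixedtime}, compute the last norm by \eqref{csums},
\eqref{trilinear} and \eqref{orth}.
\end{proof}

\section{Structure of the solution}\label{SEC:structure}

\subsection{Conditions on a path}

Let $N\ge2$ and $K=N^{1/6}$. To a continuous path $a:I\to E_N$ we attach
\begin{align*}
\Ac_a(t)&=\int_0^tS(-r)\Pi_NF'(a(r))S(r)\,dr,\\
\Dc_a(t)&=S(-t)a(t)+i\int_0^tS(-r)\Pi_NF(a(r))\,dr,\\
\Hc_a(s,t)&=(1-\Pi_K)\big(a(t)-S(t-s)a(s)\big).
\end{align*}
The operator $\Ac_a$, which acts on $E_N$, is the integrated linearization. The
function $\Dc_a$ measures the truncation error: it is constant exactly when $a$
solves the equation in \eqref{truncG}. Finally, $\Hc_a$ is the high-frequency
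part of the nonlinear increment. We consider three conditions:
\begin{gather}
\sup_{t\in I}\|a(t)\|_\infty\le N^{1/29}\quad\text{and}\quad
[\Ac_a]_{2/3}\le(\log N)^{3/5};\tag{A}\\
[\Dc_a]_{2/5}\le N^{-2/9}\quad\text{and}\quad
\sup_{s,t\in I}\|\Hc_a(s,t)\|_\infty\le N^{-1/27};\tag{B}\\
\sup_{s,t\in I}\|\Psi^N_{t-s}a(s)-a(t)\|_2\le N^{-1/5}.\tag{C}
\end{gather}
Each condition is closed under uniform convergence of $a$. Each is unchanged
when $a$ is multiplied by $e^{i\vartheta}$, or when $a$ and $I$ are translated
together in time. Indeed, these operations change the increments of $\Ac_a$ and
$\Dc_a$ only by isometries.

\begin{df}\label{DEF:class}
The class $\mathcal U_T(\uin)$ consists of the functions
$\tilde v\in C(I;H^{-1})$ with $\tilde v(0)=\uin$ such that $\Pi_N\tilde v$
satisfies (B) for infinitely many $N$.
\end{df}

\subsection{The a priori bounds}

\begin{prop}\label{PROP:apriori}
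Let $2\le N_0\le N'$ and $v(t)=\Psi^{N'}_t\Pi_{N'}u$, where $u$ has law
$\rho_{N'}$. With probability $1-O(1/\log N_0)$, the path $\Pi_Nv$ satisfies
{\rm(A)} and {\rm(B)} for every integer $N\in[N_0,N']$. For a single such $N$,
condition {\rm(B)} fails with probability $O(N^{-100})$. The constants do not
depend on $N'$.
\end{prop}

Condition (C) will be added in Section~\ref{SEC:main}.

\section{Counting and tensor estimates}\label{SEC:count}

\subsection{Counting estimate}

On $\Gamma$, put
\[
\phi=|k_0|^\alpha-|k_1|^\alpha+|k_2|^\alpha-|k_3|^\alpha,\qquad
\Theta_t=\int_0^te^{ir\phi}\,dr .
\]

\begin{lem}\label{LEM:count}
Let $M\ge1$, $0<t\le1$ and $\Lambda=M^\delta/t$. Fix two of the four entries of
a point of $\Gamma$, and let $q$ be their difference. Let $n$ be one of the other
two entries. Summing over the points of $\Gamma$ with the two fixed entries and
with $|n|\le M$, we have
\[
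\sum|\Theta_t|^2\lesssim t^2M\big(\Lambda^{1/2}+\Lambda\jb q^{-1/2}\big)
\lesssim t^2M\Lambda .
\]
\end{lem}

\begin{proof}
We have $|\Theta_t|^2\lesssim t^2/(1+t^2\phi^2)$, and the disc $|n|\le M$ meets
$O(M)$ horizontal lattice lines. It therefore suffices to show that, on each
line, $\phi$ lies in a given interval of length $1/t$ for at most
$O(\Lambda^{1/2}+\Lambda\jb q^{-1/2})$ values of $n$. The Hessian of $|x|^\alpha$
is
\[
H(x)=\alpha|x|^{\alpha-2}\Big({\rm Id}-(2-\alpha)\frac{x\otimes x}{|x|^2}\Big).
\]
Its singularity at $0$ is integrable along lines.

Suppose first that the fixed entries are $k_0,k_2$ or $k_1,k_3$. Up to sign and
an additive constant, $\phi=|n|^\alpha+|y-n|^\alpha$ for a fixed $y$. Both terms
are convex, and the first has second derivative $\gtrsim M^{-\delta}$ along the
line inside the disc. The set to be counted thus lies in two intervals of length
$O(\Lambda^{1/2})$.

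In the remaining cases $q\ne0$, by the definition of $\Gamma$. Up to sign and an
additive constant, $\phi=|n+y|^\alpha-|n|^\alpha$ with $y=\pm q$. By the
symmetries of the lattice, we may assume $y_1\ge|y_2|$. Then
$y_1-\delta|y|\ge|y|/2$, so inside the disc
\[
\partial_{n_1}\phi=\int_0^1\big(H(n+ry)y\big)_1\,dr
\gtrsim|y|(M+|y|)^{-\delta}\gtrsim M^{-\delta}|q|^{1/2}.
\]
The set to be counted lies in one interval of length $O(\Lambda|q|^{-1/2})$.
\end{proof}

\subsection{Random tensor estimate}

A \emph{flattening} of a tensor $h(k,l,n,n')$ is a matrix obtained by attaching
each of $n,n'$ either to the row index $k$ or to the column index $l$. Let
$\|h\|_\flat$ be the largest operator norm among the four flattenings.

\begin{lem}\label{LEM:tensor}
Suppose that all four indices of $h$ satisfy $\jb{\,\cdot\,}\le N$. Then the
matrix with entries $\sum_{n,n'}h(k,l,n,n')g_ng_{n'}$ has $L^p(\op)$ norm
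$\lesssim\log(2N)\|h\|_\flat$. The same holds with $g_n\bar g_{n'}$ in place of
$g_ng_{n'}$ if $h$ vanishes for $n=n'$.
\end{lem}

\begin{proof}
In both cases the matrix is $\Bc(g,g)$ with $\Bc$ real-bilinear, and it has mean
zero. Let $g'$ be an independent copy of $g$. Then
\[
\Bc(g,g)-\Bc(g',g')=\tfrac12\Bc(g+g',g-g')+\tfrac12\Bc(g-g',g+g'),
\]
and each term on the right has the law of $\Bc(g,g')$. By Jensen's inequality,
$\|\Bc(g,g)\|_{L^p(\op)}\le2\|\Bc(g,g')\|_{L^p(\op)}$. Apply (I4) in $g$, with
$g'$ fixed. The resulting block row and block column are Gaussian series in
$g'$, so (I4) applies again and produces the four flattenings. All the matrices
involved have $O(N^6)$ rows and columns.
\end{proof}

\section{Bilinear and trilinear estimates}\label{SEC:multi}

In this section, $v$ is as in Proposition~\ref{PROP:apriori} and $L^p$ norms are
taken with respect to $\rho_{N'}$. By Lemma~\ref{LEM:gibbs}(iii), $v$ is a
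stationary process. For real numbers $1\le M\le N'$ and $M/2\le M'\le M$, put
\[
P(f)=F(\Pi_Mf)-F(\Pi_{M'}f),\qquad V(f)=F'(\Pi_Mf)-F'(\Pi_{M'}f).
\]

\begin{prop}\label{PROP:avg}
Let $s,t\in I$ and $N\ge M$, and let $m(\D)$ be a Fourier multiplier with
$|m|\le1$. Then
\begin{align}
\Big\|m(\D)\int_s^tS(-r)P(v(r))\,dr\Big\|_{L^p(L^\infty)}
&\lesssim|t-s|^{1/2}M^{-7/30+\theta},\label{tri}\\
\Big\|\int_s^tS(-r)\Pi_NV(v(r))\Pi_NS(r)\,dr\Big\|_{L^p(\op)}
&\lesssim|t-s|^{3/4}M^{-1/20}(\log2N)^{1/2}.\label{bi}
\end{align}
\end{prop}

The proof occupies the next three subsections.

\subsection{Preparation}

Let $\tau=M^{-2/5}$. We claim that for $s=0$ and $0<t\le\tau$, the left-hand
sides of \eqref{tri} and \eqref{bi} are respectively
\begin{equation}\label{short}
\lesssim(t\tau)^{1/2}M^{-7/30+\theta}
\qquad\text{and}\qquad
\lesssim(t\tau)^{1/2}M^{-1/5}\log2N .
\end{equation}

The claim implies the proposition. By stationarity, it holds on every interval of
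length at most $\tau$, because a time shift only replaces $m(\D)$ by
$m(\D)S(-s)$ and conjugates the operator by $S(s)$. A longer interval can be cut
into at most $2|t-s|/\tau$ such pieces. So \eqref{short} holds for all
$s,t\in I$ with $|t-s|^{1/2}$ in place of $(t\tau)^{1/2}$, and this gives
\eqref{tri}. By \eqref{Flip} and \eqref{fixedtime}, the left-hand side of
\eqref{bi} is also $\lesssim|t-s|M^{\delta+\theta}$. The geometric mean of the two
bounds for it gives \eqref{bi}, since $\frac12(\frac15-\delta)>\frac1{20}$.

To prove the claim, we replace $v(r)$ by $S(r)v(0)$. Put
\[
z=S(r-h)v(h),\qquad \zeta=\partial_hz=-iS(r-h)\Pi_{N'}F(v(h)).
\]
For $Q=P$ and for $Q=V$,
\begin{equation}\label{freeze}
Q(v(r))-Q(S(r)v(0))=\int_0^rQ'(z)\zeta\,dh .
\end{equation}
The bound following \eqref{trilinear} gives, with sums over $L\in\{M,M'\}$,
\[
\|P'(z)\zeta\|_2\lesssim\sum_L\|\Pi_Lz\|_\infty^2\|\Pi_L\zeta\|_\infty,\qquad
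\|V'(z)\zeta\|_\op\lesssim\sum_L\|\Pi_Lz\|_\infty\|\Pi_L\zeta\|_\infty .
\]
For fixed $r$ and $h$, these are functions of $v(h)$ alone, and $v(h)$ has the
law of $\Pi_{N'}u$. By \eqref{fixedtime},
$\|V'(z)\zeta\|_{L^p(\op)}\lesssim M^{2\delta+\theta}$. The function
$m(\D)S(-r)P'(z)\zeta$ is a quintic polynomial in $v(h)$ that commutes with
translations and takes values in $E_{3M}$. Lemma~\ref{LEM:poly}, together with
\eqref{fixedtime} for $\nu=\mu$, bounds its $L^p(L^\infty)$ norm by
$M^{5\delta/2+\theta}$.

Now integrate in $h$ and $r$, and use $t^2\le(t\tau)^{1/2}\tau$. The errors
caused by \eqref{freeze} are at most a constant times
\[
t^2M^{1/6+\theta}\le(t\tau)^{1/2}M^{-7/30+\theta}
\qquad\text{and}\qquad
t^2M^{2/15+\theta}\le(t\tau)^{1/2}M^{-4/15+\theta},
\]
as \eqref{short} allows. It remains to prove \eqref{short} with $S(r)\Pi_{N'}u$
in place of $v(r)$.

\subsection{The trilinear term}

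By Lemma~\ref{LEM:poly}, it suffices to show that
\begin{equation}\label{trigoal}
\Big\|\int_0^tS(-r)P(S(r)u)\,dr\Big\|_{L^2(\mu;L^2)}^2\lesssim tM^{-13/15}
=t\tau M^{-7/15}.
\end{equation}
The diagonal sum in \eqref{trilinear} contributes
$O(t^2\sum_{\jb k>M/2}c_k^6)=O(t^2M^{3\delta-4})$, which is acceptable. In the sum
over $\Gamma$, let $n$ be the largest of $k_1,k_2,k_3$, and let $n',n''$ be the
other two. Then $M/2<\jb n\le M$. By \eqref{orth} and Lemma~\ref{LEM:count},
applied with $n',n''$ fixed, this sum contributes
\[
\lesssim t^2M^{\delta-1}\sum_{\jb{n'},\jb{n''}\le M}c_{n'}^2c_{n''}^2
\big(\Lambda^{1/2}+\Lambda\jb{n'-n''}^{-1/2}\big)
\lesssim t^2M^{\delta-1}\big(M^{2\delta}\Lambda^{1/2}+\Lambda\big).
\]
Here we used \eqref{conv} and $\sum_{n'}\jb{n'}^{2\delta-5/2}<\infty$. Since
$t\le\tau$, we have $\Lambda\ge M^{4\delta}$. The last expression is therefore
$\lesssim tM^{2\delta-1}$, which is \eqref{trigoal}.

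\subsection{The bilinear term}

By Cauchy--Schwarz and Lemma~\ref{LEM:gibbs}(i), it suffices to show that
\begin{equation}\label{bigoal}
\Big\|\int_0^tS(-r)\Pi_NV(S(r)u)\Pi_NS(r)\,dr\Big\|_{L^p(\mu;\op)}
\lesssim t^{1/2}M^{-2/5}\log2N .
\end{equation}
The diagonal sum in \eqref{trilinear} contributes an operator of norm at most
$3t\max|\hat u_k|^2$, where $M/2<\jb k\le M$. Its $L^p(\mu)$ norm is
$\lesssim tM^{2/p+\delta-2}$, which is acceptable.

The sum over $\Gamma$ gives two matrices of the form in Lemma~\ref{LEM:tensor},
with
\[
h(k,l,n,n')=c_nc_{n'}\,\Theta_t\,\mathbf 1_\Gamma\,
\mathbf 1_{M'<\max(\jb n,\jb{n'})\le M}\,\mathbf 1_{\jb k,\jb l\le N}.
\]
The term $F(f,f,w)$ has $(k,l,n,n')=(k_0,k_3,k_1,k_2)$, and there $n\ne n'$. The
term $F(f,w,f)$ has $(k,l,n,n')=(k_0,k_2,k_1,k_3)$, and its matrix acts on the
complex conjugates of the coefficients of $w$.

Consider any flattening of $h$. The relation $k_0+k_2=k_1+k_3$ equates a signed
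sum of the row indices with a signed sum of the column indices. The matrix is
therefore block diagonal, with blocks labelled by the common value. Within a
block, $(n,n')$ determines $(k,l)$, so the squared norm of the block is at most
$\sum_{n,n'}|h|^2$.

Take the part of this sum with $|n|\ge|n'|$; the other part is symmetric. Then
$c_n^2\lesssim M^{\delta-2}$. Fixing $n'$ also fixes whichever of $k,l$ is not
attached to $n$. Thus Lemma~\ref{LEM:count} applies to the sum over $n$, and
\[
\|h\|_\flat^2\lesssim M^{\delta-2}\,\sigma_M\,t^2M\Lambda
\lesssim tM^{3\delta-1}=tM^{-4/5}.
\]
Lemma~\ref{LEM:tensor} now gives \eqref{bigoal}. This completes the proof of
Proposition~\ref{PROP:avg}.\qed

\subsection{Proof of Proposition~\ref{PROP:apriori}}

We may assume that $N_0$ is large. Let $a=\Pi_Nv$. For $1\le L\le N'$, sum
\eqref{tri} over the pairs $(M',M)=(2^jL,\min(2^{j+1}L,N'))$ with $j\ge0$ and
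$2^jL<N'$. This gives
\begin{equation}\label{tail}
\Big\|m(\D)\int_s^tS(-r)\big(F(v)-F(\Pi_Lv)\big)\,dr\Big\|_{L^p(L^\infty)}
\lesssim|t-s|^{1/2}L^{-7/30+\theta}.
\end{equation}
With $L=N$ and $m(\D)=-i\Pi_N$, the expression inside the norm is
$\Dc_a(t)-\Dc_a(s)$. With $L=K/3$ and $m(\D)=-i(1-\Pi_K)\Pi_NS(t)$, it is
$\Hc_a(s,t)$, because $F(\Pi_{K/3}v)\in E_K$. Using also (I3) and
\eqref{fixedtime}, we obtain
\begin{gather*}
\big\|[\Dc_a]_{2/5}\big\|_{L^p}\lesssim N^{-7/30+\theta},\\
\|\Hc_a(s,t)\|_{L^p(L^\infty)}\lesssim N^{-7/180+\theta},\qquad
\|a(t)\|_{L^p(L^\infty)}\lesssim N^{1/30+\theta}.
\end{gather*}

The last two bounds remain true with the supremum over times inside the $L^p$
norm. Indeed, by the equation, \eqref{fixedtime} and (I2), the time derivatives
of $a$ and $\Hc_a$ are $O(N^4)$ in $L^p(L^\infty)$. Interpolation then bounds the
increments with H\"older exponent $\theta$, at the cost of a factor
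$N^{5\theta}$, and (I3) applies once $p>2/\theta$. Now
\[
\tfrac7{30}>\tfrac29,\qquad\tfrac7{180}>\tfrac1{27},\qquad
\tfrac1{30}<\tfrac1{29}.
\]
By Chebyshev's inequality with $p$ large, (B) and the first half of (A) fail with
probability $O(N^{-100})$. This is summable over $N\ge N_0$.

For the second half of (A), let $L=2^j\le N<2L$ and split
\[
F'(a)=F'(\Pi_Lv)+\big(F'(\Pi_Nv)-F'(\Pi_Lv)\big).
\]
By \eqref{bi} and (I3), the second term contributes more than $1$ to
$[\Ac_a]_{2/3}$ with probability $O(N^{-100})$. The contribution of the first
term is a compression of
\[
\Ac_L(t)=\int_0^tS(-r)\Pi_{2L}F'(\Pi_Lv(r))\Pi_{2L}S(r)\,dr,
\]
which is the same for all $N\in[L,2L)$. Summing \eqref{bi} over dyadic $M\le L$,
with $M'=M/2$, and applying (I3), we get
$\|[\Ac_L]_{2/3}\|_{L^{20}}\lesssim j^{1/2}$. Hence
$[\Ac_L]_{2/3}>\frac12(\log L)^{3/5}$ has probability $O(j^{-2})$. The sum of
these probabilities over $2^{j+1}>N_0$ is $O(1/\log N_0)$.\qed

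\section{Proof of the main results}\label{SEC:main}

\subsection{Stability}

The next two lemmas are deterministic. In both, $N$ is large in terms of $T$, and
all paths are continuous maps from $I$ to $E_N$.

\begin{lem}\label{LEM:lip}
Let $a$ satisfy {\rm(A)}. Let $J\subset I$ be an interval on which
$\|b_j-a\|_\infty\le N^{-1/28}$ for $j=1,2$. Then, for $s\in J$,
\[
\sup_J\|b_1-b_2\|_2\le N^{1/100}
\big(\|b_1(s)-b_2(s)\|_2+[\Dc_{b_1}]_{2/5}+[\Dc_{b_2}]_{2/5}\big).
\]
\end{lem}

\begin{proof}
Let $w(t)=S(-t)(b_1-b_2)(t)$ and $d=[\Dc_{b_1}]_{2/5}+[\Dc_{b_2}]_{2/5}$. We may
assume $d<\infty$. By \eqref{Flip}, on $J$,
\[
\|F(b_1)-F(b_2)-F'(a)(b_1-b_2)\|_2\le CN^{\frac1{29}-\frac1{28}}\|w\|_2
\le\|w\|_2 .
\]
Hence, for $t_1,t_2\in J$,
\[
w\Big|_{t_1}^{t_2}=(\Dc_{b_1}-\Dc_{b_2})\Big|_{t_1}^{t_2}
-i\int_{t_1}^{t_2}\dot\Ac_aw\,dr+\int_{t_1}^{t_2}f\,dr,
\qquad\|f\|_2\le\|w\|_2 .
\]
In particular, $w$ is $\frac25$-H\"older on $J$. On an interval $J'\subset J$ of
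length at most $\ell\le1$, put $W=\sup_{J'}\|w\|_2+\ell^{2/5}[w]_{2/5,J'}$. By
(I5) and (A),
\[
\ell^{2/5}[w]_{2/5,J'}\le d+C\big(\ell^{2/3}(\log N)^{3/5}+\ell\big)W .
\]
Take $\ell=c(\log N)^{-9/10}$, with $c$ so small that the coefficient of $W$ is
at most $\frac14$. For any $t_*\in J'$ we have
$W\le\|w(t_*)\|_2+2\ell^{2/5}[w]_{2/5,J'}$, and therefore
$W\le2\|w(t_*)\|_2+4d$. Iterating from $s$ over $O((\log N)^{9/10})$ intervals
loses a factor $\exp(C(\log N)^{9/10})\le N^{1/100}$.
\end{proof}

\begin{lem}\label{LEM:track}
Let $a$ satisfy {\rm(A)} and {\rm(B)}.
\begin{enumerate}[\rm(i)]
\item If $b$ satisfies {\rm(B)} and $b(s)=a(s)$ for some $s\in I$, then on all of
$I$,
\[
\|a-b\|_2\le N^{-0.21},\qquad\|a-b\|_\infty\le3N^{-1/27}.
\]
\item Put $b_s(t)=\Psi^N_{t-s}a(s)$. If $b_s$ satisfies {\rm(B)} for every
$s\in I\cap N^{-10}\Z$, then $a$ satisfies {\rm(C)}.
\end{enumerate}
\end{lem}

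\begin{proof}
(i) Let $J\subset I$ be the largest interval containing $s$ on which
$\|a-b\|_\infty\le N^{-1/28}$. On $J$, Lemma~\ref{LEM:lip} gives
$\|a-b\|_2\le2N^{\frac1{100}-\frac29}\le N^{-0.21}$. Moreover,
$(1-\Pi_K)(a-b)(t)=\Hc_a(s,t)-\Hc_b(s,t)$. Applying (I2) to $\Pi_K(a-b)$, we find
\[
\|a-b\|_\infty\le CN^{\frac16-0.21}+2N^{-1/27}\le3N^{-1/27}<N^{-1/28}
\]
on $J$. By continuity, $J=I$.

(ii) Given $s\in I$, choose $s'\in I\cap N^{-10}\Z$ with $|s-s'|\le N^{-10}$.
Part (i) applies to $b_{s'}$, so $a$ and $b_{s'}$ are both bounded by
$2N^{1/29}$. They agree at time $s'$, and $\Dc_{b_{s'}}$ is constant. By (B),
\[
\|b_s(s)-b_{s'}(s)\|_2=\|a(s)-b_{s'}(s)\|_2
\le|s-s'|^{2/5}+CN|s-s'|\le2N^{-4}.
\]
Let $J$ be the largest interval containing $s$ on which
$\|b_s-a\|_\infty\le N^{-1/28}$. Lemma~\ref{LEM:lip} gives
$\|b_s-b_{s'}\|_2\le N^{-3}$ on $J$. By (I2) and (i),
$\|b_s-a\|_\infty\le4N^{-1/27}<N^{-1/28}$ there. Again $J=I$, and
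$\|b_s-a\|_2\le N^{-3}+N^{-0.21}\le N^{-1/5}$.
\end{proof}

\begin{prop}\label{PROP:ABC}
In the setting of Proposition~\ref{PROP:apriori}, with probability
$1-O(1/\log N_0)$ the path $\Pi_Nv$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)} for
every integer $N\in[N_0,N']$.
\end{prop}

\begin{proof}
We may assume that $N_0$ is large. For $s\in I$, let $U_s$ be the set of
$f\in E_N$ such that the path $t\mapsto\Psi^N_{t-s}f$ violates (B). If
$f=\Pi_Nu$ and $u$ has law $\rho_N$, then the law of this path does not depend on
$s$. Proposition~\ref{PROP:apriori}, with $N$ in place of $N'$, therefore gives
$\rho_N(\Pi_Nu\in U_s)\lesssim N^{-100}$. By stationarity and
Lemma~\ref{LEM:gibbs}(ii),
\[
\rho_{N'}\big(\Pi_Nv(s)\in U_s\big)=\rho_{N'}\big(\Pi_Nu\in U_s\big)
\lesssim N^{-100}.
\]
Sum over $s\in I\cap N^{-10}\Z$ and $N\ge N_0$. Then apply
Proposition~\ref{PROP:apriori} and Lemma~\ref{LEM:track}(ii).
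\end{proof}

\subsection{Construction of the global flow}

Let $\Cc$ be the space of formal Fourier series whose coefficients are continuous
functions of $t\in\R$. With locally uniform convergence of each coefficient, it
is a Polish space. Call $v\in\Cc$ \emph{good} if, for every positive integer $T$,
the path $\Pi_Nv$ satisfies (A), (B) and (C) on $[-T,T]$ for all sufficiently
large $N$. Define
\[
\Sigma=\big\{\uin\in H^{-1}:\ X_N(\uin)\text{ converges, and $v_N$ converges in
$\Cc$ to a good path}\big\}.
\]
The three conditions are closed, and $v_N$ depends continuously on $\uin$. So
$\Sigma$ is Borel. It is also invariant under rotations. For $\uin\in\Sigma$,
write $\Psi_t\uin=v(t)$.

\begin{lem}\label{LEM:full}
We have $\rho(\Sigma)=\mu(\Sigma)=1$.
\end{lem}

\begin{proof}
The variables $X_N(u^\omega)=\sum_{\jb k\le N}c_k^2(|g_k|^2-1)$ converge almost
surely, because the terms are independent and centered and $\sum c_k^4<\infty$.

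Fix $T$ and $N_0$, and let $\mathcal G_{N'}$ be the set of data for which the
conclusion of Proposition~\ref{PROP:ABC} holds. Since $\rho_{N'}\to\rho$ in total
variation,
\[
\rho\Big(\limsup_{N'\to\infty}\mathcal G_{N'}\Big)
\ge\limsup_{N'\to\infty}\rho(\mathcal G_{N'})\ge1-C/\log N_0 .
\]
Let $\uin\in\limsup\mathcal G_{N'}$ and $N_0\le N_1\le N_2$. Choose $N'\ge N_2$
with $\uin\in\mathcal G_{N'}$. Condition (C) with $s=0$, used for $N_1$ and for
$N_2$, gives
\[
\sup_I\|v_{N_1}-\Pi_{N_1}v_{N_2}\|_2\le2N_1^{-1/5}.
\]
Hence every Fourier coefficient of $v_N$ converges uniformly on $I$. Call the
limit $v$. Letting $N'\to\infty$ along the indices with
$\uin\in\mathcal G_{N'}$, we see that $\Pi_Nv$ satisfies the closed conditions
(A), (B), (C) for all $N\ge N_0$. Now let $N_0\to\infty$ and intersect over
integers $T$. This gives $\rho(\Sigma)=1$, and $\mu$ is equivalent to $\rho$.
\end{proof}

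We now prove Theorem~\ref{GWP}(i). Let $\uin\in\Sigma$ and $X=X(\uin)$. For large
$N$, condition (C) gives
\begin{equation}\label{rate}
\sup_I\|v_N-\Pi_Nv\|_2\le N^{-1/5}.
\end{equation}
Also $\|v_N(t)\|_2^2=\sigma_N+X_N(\uin)\lesssim N^{2-\alpha}\log2N$. By
\eqref{rate}, the same bound holds for $\|\Pi_Nv(t)\|_2^2$, uniformly on $I$.
Summing over dyadic shells shows that $(1-\Pi_N)v\to0$ in
$H^{\frac{\alpha-2}2-\varepsilon}$, uniformly on $I$. Together with \eqref{rate},
this proves the convergence of $v_N$, and hence that of
$u_N=e^{-2itX_N(\uin)}v_N$. It also shows that
$\uin\in H^{\frac{\alpha-2}2-\varepsilon}$. From \eqref{rate} and (A) we get
\begin{equation}\label{mass}
\sup_{t\in I}|X_N(v(t))-X_N(\uin)|\lesssim N^{\frac1{29}-\frac15}\to0 .
\end{equation}

For $a=\Pi_Nv$ we have, in the sense of distributions,
\[
(i\partial_t-\D^\alpha)a-\Pi_NF(a)=iS(t)\,\partial_t\big(\Dc_a(t)-\Dc_a(0)\big).
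\]
By (B) and an integration by parts, the right-hand side tends to zero in $\Dc'$.
So $v$ solves \eqref{gauged}. For $u=e^{-2itX}v$,
\[
\Pi_N\big(|\Pi_Nu|^2\Pi_Nu-2\sigma_N\Pi_Nu\big)
=e^{-2itX}\big(\Pi_NF(a)+2X_N(v(t))\,a\big).
\]
By \eqref{mass}, this converges to
$e^{-2itX}(i\partial_t-\D^\alpha+2X)v=(i\partial_t-\D^\alpha)u$. So $u$ solves
\eqref{Wick}.

Finally, $v\in\mathcal U_T(\uin)$ because $v$ is good. If
$\tilde v\in\mathcal U_T(\uin)$, then Lemma~\ref{LEM:track}(i) gives
$\sup_I\|\Pi_N(v-\tilde v)\|_2\le N^{-0.21}$ for infinitely many $N$. Hence
$\tilde v=v$ on $I$. This proves Theorem~\ref{GWP}(i). Since $\mu(\Sigma)=1$,
Theorem~\ref{LWP} follows.

\subsection{Group property}

Let $\uin\in\Sigma$ and $t_1\in\R$. The path $v(t_1+\cdot)$ is good, because the
conditions are invariant under time translation. By (C) with $s=0$, this path is
the limit of $\Psi_t^N\Pi_Nv(t_1)$. By \eqref{mass}, $X(v(t_1))$ exists and equals
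$X(\uin)$. Therefore $v(t_1)\in\Sigma$ and
$\Psi_{t_2}\Psi_{t_1}\uin=\Psi_{t_1+t_2}\uin$.

The maps $\Psi_t$ commute with rotations, and $X$ is invariant under rotations.
So $\Phi_t\uin=e^{-2itX(\uin)}\Psi_t\uin$ also defines a group of maps from
$\Sigma$ to $\Sigma$. Each $\Phi_t$ is Borel, as a pointwise limit of the
continuous maps $\Phi^N_t\Pi_N$. This proves Theorem~\ref{GWP}(ii).

\subsection{Invariance of the Gibbs measure}

Let $\varphi$ be bounded and continuous on $H^{-1}$. By dominated convergence and
parts (i) and (iii) of Lemma~\ref{LEM:gibbs},
\[
\int\varphi(\Phi_tu)\,d\rho
=\lim_{N\to\infty}\int\varphi(\Phi^N_t\Pi_Nu)\,d\rho_N
=\lim_{N\to\infty}\int\varphi(\Pi_Nu)\,d\rho_N
=\int\varphi\,d\rho .
\]
This proves Theorem~\ref{GWP}(iii).\qed

\begin{thebibliography}{99}

\bibitem{BDH}
A.~Black, R.~Drogin, and F.~Hern\'andez.
Tail bounds for the Dyson series of random Schr\"odinger equations.
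arXiv:2502.02566.

\bibitem{B94}
J.~Bourgain.
Periodic nonlinear Schr\"odinger equation and invariant measures.
\emph{Comm. Math. Phys.}, 166:1--26, 1994.

\bibitem{B96}
J.~Bourgain.
Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation.
\emph{Comm. Math. Phys.}, 176:421--445, 1996.

\bibitem{BB1}
J.~Bourgain and A.~Bulut.
Almost sure global well posedness for the radial nonlinear Schr\"odinger equation
on the unit ball I: the 2D case.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 31:1267--1288, 2014.

\bibitem{BB2}
J.~Bourgain and A.~Bulut.
Almost sure global well-posedness for the radial nonlinear Schr\"odinger equation
on the unit ball II: the 3D case.
\emph{J. Eur. Math. Soc.}, 16:1289--1325, 2014.

\bibitem{BTT}
N.~Burq, L.~Thomann, and N.~Tzvetkov.
Remarks on the Gibbs measures for nonlinear dispersive equations.
\emph{Ann. Fac. Sci. Toulouse Math.}, 27:527--597, 2018.

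\bibitem{CGLLO}
A.~Chapouto, M.~Gubinelli, G.~Li, J.~Li, and T.~Oh.
Nonlinear PDEs with modulated dispersion III: multiplicative noises.
arXiv:2607.08385.

\bibitem{CG}
K.~Chouk and M.~Gubinelli.
Nonlinear PDEs with modulated dispersion I: nonlinear Schr\"odinger equations.
\emph{Comm. Partial Differential Equations}, 40:2047--2081, 2015.

\bibitem{DNY22}
Y.~Deng, A.~R. Nahmod, and H.~Yue.
Random tensors, propagation of randomness, and nonlinear dispersive equations.
\emph{Invent. Math.}, 228:539--686, 2022.

\bibitem{DNY24}
Y.~Deng, A.~R. Nahmod, and H.~Yue.
Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger
equations in dimension two.
\emph{Ann. of Math. (2)}, 200:399--486, 2024.

\bibitem{Deya}
A.~Deya.
Cubic NLS on the circle with white-noise initial data: a strong solution.
arXiv:2612.12903.

\bibitem{FP}
L.~Forcella and O.~Pocovnicu.
Invariant Gibbs dynamics for two-dimensional fractional wave equations in
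negative Sobolev spaces.
arXiv:2306.07857.

\bibitem{FW}
J.~Forlano and Y.~Wang.
Invariant Gibbs dynamics for the nonlinear Schr\"odinger equations on the disc.
arXiv:2509.14861.

\bibitem{K}
C.~Kaneshiro.
A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue.
arXiv:2512.02250.

\bibitem{LRS}
J.~L. Lebowitz, H.~A. Rose, and E.~R. Speer.
Statistical mechanics of the nonlinear Schr\"odinger equation.
\emph{J. Statist. Phys.}, 50:657--687, 1988.

\bibitem{LW}
R.~Liang and Y.~Wang.
Gibbs dynamics for fractional nonlinear Schr\"odinger equations with weak
dispersion.
\emph{Comm. Math. Phys.}, 405:Paper No.~250, 2024.

\bibitem{OT}
T.~Oh and L.~Thomann.
A pedestrian approach to the invariant Gibbs measures for the 2-$d$ defocusing
nonlinear Schr\"odinger equations.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 6:397--445, 2018.

\bibitem{OW}
T.~Oh and Y.~Wang.
Revisiting Bourgain's probabilistic construction of solutions to the 2-$d$ cubic
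NLS.
arXiv:2505.24271.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous martingales and Brownian motion}.
Springer, third edition, 1999.

\bibitem{Simon}
B.~Simon.
\emph{The $P(\phi)_2$ Euclidean (quantum) field theory}.
Princeton University Press, 1974.

\bibitem{ST1}
C.~Sun and N.~Tzvetkov.
Gibbs measure dynamics for the fractional NLS.
\emph{SIAM J. Math. Anal.}, 52:4638--4704, 2020.

\bibitem{ST2}
C.~Sun and N.~Tzvetkov.
Refined probabilistic global well-posedness for the weakly dispersive NLS.
\emph{Nonlinear Anal.}, 213:Paper No.~112530, 2021.

\bibitem{Tropp}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12:389--434, 2012.

\bibitem{WYZZ}
Y.~Wang, H.~Yue, C.~Zhang, and L.~Zhao.
Invariant Gibbs measures and global dynamics for fractional cubic Schr\"odinger
equations on the torus.
arXiv:2606.30223.

\bibitem{Young}
L.~C. Young.
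An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
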